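\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iOp}{\mathtt{i}}
\newcommand{\rOp}{\mathtt{r}}
\newcommand{\nOp}{\mathtt{n}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\type}{\mathsf{type}}
\newcommand{\RPRS}{\textsf{RPRS}}
\newcommand{\FORR}{\textsf{FO+RR}}
\newcommand{\M}{\mathcal{M}}

\title[Bounded Reachability in Systems with Resources]
{An Elementary Proof for Bounded Reachability in Systems with Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider prefix replacement systems with counters that can be incremented and
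reset. Lang and L\"oding proved that it is decidable whether one bound on the
counters suffices to reach a regular goal set from all configurations of a regular
initial set. We give a short proof of this theorem, for any number of counters,
that relies on no external result. We summarize paths by finite matrices and close
these under product and stabilization. The main step is an induction over right
ideals with two cases. It takes the place of the boundedness theorem for cost
automata, and it needs neither factorization forests nor infinite games.
\end{abstract}

\maketitle

\section{Introduction}

Prefix replacement is one of the oldest models of computation with a stack. Its
reachability problem was solved by B\"uchi in 1964 (see \cite{Buc64}), and
saturation procedures later made it a standard tool for the analysis of recursive
programs (see \cite{BEM97}). To describe programs that spend and refill resources,
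M.~Lang and C.~L\"oding added counters with increments and resets to this model
in \cite{LL13}. They asked whether all configurations of a set $A$ can reach a set
$B$ under one common bound on the counters. Their main result is that this
\emph{bounded reachability problem} is decidable if $A$ and $B$ are regular.

The proof in \cite{LL13} computes a transducer for the cost of reachability by a
two-sided saturation, and then evaluates a formula of the quantitative logic
\FORR{}. The evaluation rests on the duality, closure and boundedness theorems for
regular cost functions (see \cite{Col09}). Later work treats pushdown games with
resources by saturation (see \cite{Lan14}) and two-way cost automata on trees (see
\cite{BCKPV14}). These approaches also end in a boundedness question for automata
with counters.

That question is a special case of bounded reachability, and it holds most of the
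difficulty. For one counter without resets it was settled by Hashiguchi in
\cite{Has82}. Leung introduced an algorithm based on the stabilization of matrices
(see \cite{Leu88,Leu91}), which Simon analyzed with his factorization forests (see
\cite{Sim90,Sim94}). The algebraic method was extended to nested counters by
Kirsten in \cite{Kir05}, to independent counters by Abdulla, Krcal and Yi in
\cite{AKY08}, and to stabilization monoids by Colcombet in \cite{Col09,Col13}. These
proofs use factorization forests or Green's relations. The shortest argument we
know is due to Boja\'nczyk (see \cite{Boj15}). It works with nested counters and
reduces the question to the B\"uchi--Landweber theorem on infinite games. Hence,
even a direct translation of the stack into a cost automaton leaves a substantial
theorem to be quoted.

We prove the theorem of Lang and L\"oding without quoting any such result. We attach
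matrices directly to the configurations and run a stabilization algorithm on them.
The hard direction of its correctness is Lemma~\ref{lem:cheap}, which follows from
two observations. First, right ideals are closed under stabilization, so a proper
right ideal can be handled by induction. Second, if no generator yields a proper
right ideal, we can cancel on the left. This lets us insert the same harmless loop
into every factor of a word, and the cost at most doubles regardless of the number
of factors.

Several ingredients are not ours. The algorithm and the pumping argument of
Lemma~\ref{lem:pump} follow Leung and Simon; the closest version with independent
counters is \cite{AKY08}. Lemmas~\ref{lem:cut} and~\ref{lem:sat} are forms of
classical facts on pushdown systems. The induction on the size of a semigroup and
of a set of generators goes back to Wilke (see \cite{Wil99}). Variants of it were
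used for factorization forests by Diekert and Kufleitner in \cite{DK16} and by
Gastin and Krishna in \cite{GK18}, whose division of a word into blocks we use in
mirrored form. Kuperberg applied the related local divisors to a temporal logic for
cost functions in \cite{Kup14}. Our contribution is to run this induction directly
on the stabilized matrices, with one-sided ideals only, and to finish it by the
cancellation argument. We have not found this proof in the literature.

In Section~\ref{sec:systems}, we recall the model and absorb the sets $A$ and $B$
into the rules. Section~\ref{sec:matrices} introduces the matrices. Subsequently,
we present the algorithm and prove the main theorem in Section~\ref{sec:stab}.
Section~\ref{sec:conclusion} concludes.

\section{Resource Prefix Replacement Systems}\label{sec:systems}

We use the model of \cite{LL13}. Each rule rewrites a prefix of a word and applies
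to every counter one of the operations $\iOp$ (add one), $\rOp$ (set to zero) and
$\nOp$ (do nothing).

\begin{defi}[Resource Prefix Replacement System]
An \RPRS{} consists of a finite alphabet $\Sigma$, a finite set $\Gamma$ of counters
and a finite set
$\Delta\subseteq\Sigma^+\times\Sigma^*\times\{\nOp,\iOp,\rOp\}^\Gamma$ of rules. Its
configurations are the words over $\Sigma$. For every word $z$, the rule $(u,v,f)$
takes $uz$ to $vz$ and applies $f(c)$ to each counter $c$.
\end{defi}

A \emph{path} is a finite, possibly empty sequence $\pi$ of rules. It takes $x$ to
$y$ if its rules can be applied one after another to $x$ with result $y$. In this
case it also takes $xz$ to $yz$ for every word $z$. We write $\cost(\pi)$ for the
largest counter value along $\pi$ when all counters start at zero. Equivalently,
this is the largest number of increments of a single counter in a factor of $\pi$
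that does not reset this counter. Consequently,
\begin{equation}\label{eq:cost}
 \max(\cost(\pi),\cost(\pi'))\le\cost(\pi\pi')\le\cost(\pi)+\cost(\pi').
\end{equation}

\subsection{The Bounded Reachability Problem}

The question is whether one amount of resources is enough for all initial
configurations.

\begin{defi}[Bounded Reachability]
A set $B\subseteq\Sigma^*$ is \emph{boundedly reachable} from $A\subseteq\Sigma^*$
if, for some $k\in\nat$, every $w\in A$ is taken to an element of $B$ by a path of
cost at most $k$.
\end{defi}

For example, take one counter, a rule $a\to\eps$ with operation $\iOp$ and a rule
$b\to\eps$ with operation $\rOp$. Erasing a word costs as much as its longest block
of $a$s is long. Thus, $\{\eps\}$ is boundedly reachable from $(ab)^*$ but not from
$\{a,b\}^*$.

\subsection{Absorbing the Regular Sets}

We fix an \RPRS{} and regular sets $A,B\subseteq\Sigma^*$. Take a complete
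deterministic automaton with a state set $D$ disjoint from $\Sigma$, a transition
function $\delta$ and final states $D_f$ that accepts $\Sigma^*\setminus A$ from a
state $d_A$ and accepts $B$ from a state $d_B$. We add the elements of $D$ to the
system as new letters, together with the rules
\[
 da\to\delta(d,a)\qquad\text{and}\qquad a\to d_Ba\qquad(d\in D,\ a\in\Sigma),
\]
which apply $\nOp$ to all counters. From now on, paths refer to this extended
system, while $\Sigma$ still denotes the original alphabet. Let
\[
 I:=\{\eps,d_A\},\qquad F:=D_f\cup(B\cap\{\eps\}),
\]
and let $Q$ be the finite set of all prefixes of the words in $I\cup F$ and of the
two sides of all rules. We call the elements of $Q$ \emph{states}.

\begin{defi}[Run]
Let $p,q\in Q$ and $w\in\Sigma^*$. A \emph{run on $w$ from $p$ to $q$} is a path that
takes $pw$ to $q$. It is \emph{accepting} if $p\in I$ and $q\in F$.
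\end{defi}

\begin{lem}\label{lem:absorb}
The set $B$ is boundedly reachable from $A$ iff there is a $k\in\nat$ such that
every $w\in\Sigma^*$ has an accepting run of cost at most $k$.
\end{lem}

\begin{proof}
From a configuration $dv$ with $d\in D$ and $v\in\Sigma^*$, the system can only
simulate the automaton, at cost $0$. It reaches $F$ iff $v$ is accepted from $d$.
So $w$ has an accepting run from $d_A$ iff $w\notin A$, and this run has cost $0$.

An accepting run on $w$ from $\eps$ first uses original rules to reach some
$v\in\Sigma^*$. Then it either stops with $v=\eps\in B$, or moves to $d_Bv$ and
verifies $v\in B$. Conversely, every original path from $w$ to $B$ can be completed
in one of these ways without changing its cost. Hence, $w$ has an accepting run of
cost at most $k$ iff $w\notin A$ or $w$ reaches $B$ in the original system with cost
at most $k$.
\end{proof}

\section{Matrices of Runs}\label{sec:matrices}

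In this section, we describe runs by a finite amount of information. First, we show
that runs can be cut and composed like those of a finite automaton. Then we define
the matrices and compute them for single letters.

\begin{lem}\label{lem:cut}
The runs on $uv$ from $p$ to $q$ are exactly the paths $\pi_1\pi_2$ such that, for
some $r\in Q$, the path $\pi_1$ is a run on $u$ from $p$ to $r$ and $\pi_2$ is a run
on $v$ from $r$ to $q$.
\end{lem}

\begin{proof}
Such a path takes $puv$ via $rv$ to $q$. Conversely, let $\pi$ take $puv$ to $q$.
Write $\pi=\pi_1\pi_2$, where $\pi_1$ is the longest prefix of $\pi$ that can be
applied to $pu$, and let $r$ be the result. Then $\pi_2$ takes $rv$ to $q$. If
$\pi_2$ is empty, $r$ is a prefix of $q$. Otherwise, the left side of the first rule
of $\pi_2$ is a prefix of $rv$ but not of $r$, so $r$ is a prefix of this left side.
In both cases $r\in Q$.
\end{proof}

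We order the operations by $\nOp<\iOp<\rOp$. The set
$T:=\{\nOp,\iOp,\rOp\}^\Gamma$ of \emph{types} is ordered component-wise, with
maximum $\vee$. The type of a path assigns to each counter the largest operation
applied to it, and the empty path has the least type $\bar\nOp$. Thus,
$\type(\pi\pi')=\type(\pi)\vee\type(\pi')$.

\begin{defi}[Matrices]
The \emph{summary} of a run $\pi$ from $p$ to $q$ is the triple $(p,\type(\pi),q)$. A
\emph{matrix} is a subset of $Q\times T\times Q$. It is \emph{accepting} if it meets
$I\times T\times F$. The product of two matrices is
\[
 mm':=\{(p,t\vee t',q)\mid (p,t,r)\in m\text{ and }(r,t',q)\in m'
 \text{ for some }r\in Q\}.
\]
We write $[w]$ for the set of summaries of all runs on $w$, and $[w]_k$ for the set of
summaries of the runs on $w$ with cost at most $k$.
\end{defi}

The product is associative and preserves inclusions. Lemma~\ref{lem:cut} and
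\eqref{eq:cost} give
\begin{equation}\label{eq:product}
 [uv]_k\subseteq[u]_k[v]_k
 \qquad\text{and}\qquad
 [u]_k[v]_{k'}\subseteq[uv]_{k+k'}.
\end{equation}

The matrices $[w]$ ignore costs. Therefore, an ordinary saturation suffices to
compute them.

\begin{lem}\label{lem:sat}
The matrix $[a]$ is computable for every $a\in\Sigma\cup\{\eps\}$.
\end{lem}

\begin{proof}
The finite set $P:=Q\cup Q\Sigma$ is closed under prefixes and contains both sides
of all rules. We compute the least set $R\subseteq P\times T\times P$ such that
\begin{enumerate}
\item[(i)] $(x,\bar\nOp,x)\in R$ for all $x\in P$, and $(u,f,v)\in R$ for all rules
 $(u,v,f)$;
\item[(ii)] $(x,t,y),(y,t',z)\in R$ implies $(x,t\vee t',z)\in R$;
\item[(iii)] $(x,t,y)\in R$ implies $(xb,t,yb)\in R$ for all letters $b$ with
 $xb,yb\in P$.
\end{enumerate}
For $x,y\in P$, we claim that $(x,t,y)\in R$ iff a path of type $t$ takes $x$ to $y$.
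Then $[a]$ consists of the triples $(p,t,q)\in Q\times T\times Q$ with
$(pa,t,q)\in R$.

Clearly, (i)--(iii) only produce triples that come from paths. For the converse, let
$\pi$ take $x$ to $y$. We use lexicographic induction on $(|\pi|,|x|)$. The empty
path is covered by (i). If some step of $\pi$ applies a rule $(u,v,f)$ to the
configuration $u$ itself, this step splits $\pi$ into shorter paths from $x$ to $u$
and from $v$ to $y$. The induction hypothesis, (i) and (ii) give the claim.
Otherwise, no step touches the last letter $b$ of $x$. Then $x=x'b$ and $y=y'b$, and
$\pi$ takes $x'$ to $y'$. The induction hypothesis and (iii) give the claim.
\end{proof}

\section{Deciding Bounded Reachability}\label{sec:stab}

Products alone do not detect growing costs. In the example of
Section~\ref{sec:systems}, the run that erases $a^\ell$ has the same summary for all
$\ell\ge1$, but its cost is $\ell$. Stabilization is meant to remove such summaries.
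We first define it and then compare the resulting matrices with actual costs in
both directions.

\subsection{Stabilization}

We call a type \emph{safe} if none of its components is $\iOp$. So a path has a safe
type iff it resets every counter that it increments.

\begin{defi}[Stabilization]
For an idempotent matrix $e$, i.e., one with $ee=e$, let
\[
 e^\circ:=\{(r,s,r)\in e\mid s\text{ is safe}\}
 \qquad\text{and}\qquad
 e^\sharp:=e\,e^\circ e.
\]
A set $S$ of matrices is \emph{closed} if it is closed under products and contains
$e^\sharp$ for every idempotent $e\in S$. Let $\M$ be the least closed set that
contains $[a]$ for all $a\in\Sigma\cup\{\eps\}$.
\end{defi}

The first comparison says that, for every matrix in $\M$, there are words on which
all summaries outside this matrix are expensive.

\begin{lem}\label{lem:pump}
For all $m\in\M$ and $k\in\nat$, there is a word $w\in\Sigma^*$ with
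$[w]_k\subseteq m$.
\end{lem}

\begin{proof}
We fix $k$ and use induction on the construction of $m$. For $m=[a]$ we take $w=a$.
For a product we concatenate the two words and use \eqref{eq:product}.

Now let $m=e^\sharp$ and $[u]_k\subseteq e$. We take $w=u^N$ with
$N:=|Q|(k+1)^{|\Gamma|}+2$. By Lemma~\ref{lem:cut} and \eqref{eq:cost}, a run on $w$
of cost at most $k$ splits into $N$ runs on $u$ of cost at most $k$. Their summaries
lie in $e$. Among the $N-1$ inner cut points, two agree in the state and in all
counter values. They divide the run into three parts, each made of at least one of
the $N$ runs. Since $e$ is idempotent, all three parts have their summary in $e$. The
middle part returns to its state and restores all counter values, so it cannot
increment a counter without also resetting it. Hence, its summary lies in
$e^\circ$, and the summary of the whole run lies in $e\,e^\circ e$.
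\end{proof}

\subsection{Constructing Runs of Bounded Cost}

For the opposite comparison, we show that every word realizes all summaries of some
matrix in $\M$ within a uniform bound. For a set $X$ of matrices, let
\[
 L_k(X):=\{w\in\Sigma^*\mid m\subseteq[w]_k\text{ for some }m\in X\}.
\]
This language grows with $k$ and $X$, and \eqref{eq:product} yields
\begin{equation}\label{eq:concat}
 L_k(X)\,L_{k'}(Y)\subseteq L_{k+k'}(XY).
\end{equation}
This handles a bounded number of factors. The following lemma handles arbitrarily
many.

\begin{lem}\label{lem:cheap}
Let $S$ be a closed set of matrices and $X\subseteq S$. For every $k\in\nat$ there is
a $K\in\nat$ such that $L_k(X)^+\subseteq L_K(S)$.
\end{lem}

\begin{proof}
We use lexicographic induction on $(|S|,|X|)$, for all $k$ simultaneously. For
$X=\emptyset$ there is nothing to show.

\medskip\noindent\textbf{1st case:} $xS\ne S$ for some $x\in X$.

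The set $xS$ is a proper subset of $S$ and satisfies $(xS)S\subseteq xS$. So it is
closed under products. For an idempotent $e\in xS$, we have
$e^\sharp=e\,e^\sharp\in(xS)S\subseteq xS$. Thus, $xS$ is closed.

Let $U:=L_k(\{x\})$ and $V:=L_k(X\setminus\{x\})$, so that $L_k(X)=U\cup V$. The
induction hypothesis for $(S,X\setminus\{x\})$ gives a $k_1$ with
$V^+\subseteq L_{k_1}(S)$. By \eqref{eq:concat},
\[
 W:=U\,(U\cup V)\,V^*\subseteq L_{2k+k_1}(xS).
\]
The induction hypothesis for $(xS,xS)$ now gives a $k_2$ with
$W^+\subseteq L_{k_2}(xS)\subseteq L_{k_2}(S)$.

Read a nonempty sequence of factors from $U$ and $V$ from left to right. After an
initial stretch of factors from $V$, we can split off blocks from $W$ until either
nothing or a single factor from $U$ remains. Hence, every word of $(U\cup V)^+$ is a
concatenation of one, two or three words, at most one from each of $V^+$, $W^+$ and
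$U$. By \eqref{eq:concat}, we can take $K:=k_1+k_2+k$.

\medskip\noindent\textbf{2nd case:} $xS=S$ for all $x\in X$.

We show that $K:=2k$ suffices. Let $w=w_1\cdots w_\ell$ with $x_j\subseteq[w_j]_k$
and $x_j\in X$ for all $j$. The case $\ell=1$ is trivial, so let $\ell\ge2$. Put
$g_j:=x_1\cdots x_j$ and let $e$ be an idempotent power of $x_1$, which exists
because $S$ is finite.

Left multiplication by an element of $X$ permutes $S$. The same is then true for $e$
and for each $g_j$. An idempotent permutation is the identity, so $ey=y$ for all
$y\in S$. Moreover, there are $h_j\in S$ with $g_jh_j=e$. For $j>1$ we have
$g_{j-1}x_j=g_j=g_{j-1}h_{j-1}g_j$, and we can cancel $g_{j-1}$ to get
$x_j=h_{j-1}g_j$. Inserting $e$, we obtain
\begin{equation}\label{eq:factor}
 x_1=e\,e\,g_1\qquad\text{and}\qquad x_j=h_{j-1}\,e\,g_j\quad(1<j\le\ell).
\end{equation}

It suffices to show that the matrix $e^\sharp g_\ell\in S$ is contained in
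$[w]_{2k}$. Since $e^\sharp g_\ell=e\,e^\circ g_\ell$, each of its elements has the
form $(p,t\vee s\vee t',q)$ with
\[
 (p,t,r)\in e,\qquad (r,s,r)\in e,\qquad (r,t',q)\in g_\ell,\qquad s\text{ safe}.
\]
For $1\le j<\ell$, the loop $(r,s,r)$ lies in $e=g_jh_j$. So there are a state $r_j$
and types $s_j,s_j'\le s$ with $(r,s_j,r_j)\in g_j$ and $(r_j,s_j',r)\in h_j$. We use
these triples in \eqref{eq:factor}, always with $(r,s,r)$ for the middle factor $e$.
As $s$ absorbs all $s_j$ and $s_j'$, this yields
\[
 (p,t\vee s,r_1)\in x_1,\qquad
 (r_{j-1},s,r_j)\in x_j\quad(1<j<\ell),\qquad
 (r_{\ell-1},s\vee t',q)\in x_\ell .
\]
Because $x_j\subseteq[w_j]_k$, these are the summaries of runs $\pi_j$ on $w_j$ of
cost at most $k$. Their concatenation $\pi$ is a run on $w$ with summary
$(p,t\vee s\vee t',q)$.

Consider a counter $c$. If $s(c)=\rOp$, every $\pi_j$ resets $c$, so a factor of $\pi$
without a reset of $c$ meets at most two of the $\pi_j$. Otherwise $s(c)=\nOp$, and
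only $\pi_1$ and $\pi_\ell$ can increment $c$. In both cases, a factor of $\pi$ without
a reset of $c$ increments $c$ at most $2k$ times. Hence, $\cost(\pi)\le2k$.
\end{proof}

\subsection{The Decision Procedure}

The two comparisons combine to the main result of \cite{LL13}.

\begin{thm}\label{thm:main}
Given an \RPRS{} and regular sets $A$ and $B$ of configurations, it is decidable
whether $B$ is boundedly reachable from $A$. This holds iff all matrices in $\M$ are
accepting.
\end{thm}

\begin{proof}
There are finitely many matrices, so $\M$ is computable by Lemma~\ref{lem:sat}. It
remains to prove the equivalence, for which we use Lemma~\ref{lem:absorb}.

Assume that every word has an accepting run of cost at most $k$, and let $m\in\M$. By
Lemma~\ref{lem:pump}, there is a $w$ with $[w]_k\subseteq m$. Since $[w]_k$ is
accepting, so is $m$.

Conversely, assume that all matrices in $\M$ are accepting. As there are finitely
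many summaries, some $k$ satisfies $[a]_k=[a]$ for all $a\in\Sigma\cup\{\eps\}$. Then
$\Sigma\cup\{\eps\}\subseteq L_k(\M)$, and Lemma~\ref{lem:cheap} with $S=X=\M$ gives a
$K$ with $\Sigma^*\subseteq L_K(\M)$. So for every $w\in\Sigma^*$, the matrix $[w]_K$
includes an accepting matrix. This means that $w$ has an accepting run of cost at
most $K$.
\end{proof}

We remark that $|Q|$ is polynomial in the size of the system and of deterministic
automata for $A$ and $B$, and that there are $2^{|Q|^2\cdot3^{|\Gamma|}}$ matrices.
For such inputs, the procedure runs in doubly exponential time, and in exponential
time if the number of counters is fixed.

\section{Conclusion}\label{sec:conclusion}

We proved the decidability of bounded reachability for arbitrary prefix replacement
rules, any number of independent counters and arbitrary regular sets $A$ and $B$.
The stack matters only in Lemmas~\ref{lem:absorb}, \ref{lem:cut} and~\ref{lem:sat}.
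The boundedness question itself is settled by one pigeonhole argument and one
induction. Finite automata with such counters are the systems whose rules have the
form $pa\to q$, so the argument also reproves their boundedness theorem.

The framework of \cite{LL13} has further consequences that we did not address, most
notably the evaluation of all \FORR{} formulas on resource automatic structures. It
would be interesting to know whether this result, or the two-player problem of
\cite{Lan14}, can be treated by a similarly direct induction.

\end{document}
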